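# Quasi-multiplicative maps are completely positive on every Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bożejko and Speicher proved that self-adjoint contractions satisfying the braid relations of a finite or affine Coxeter group define a completely positive map on that group. They asked whether this holds for all Coxeter groups. We prove that it does, give a sharp lower bound, and describe the null space. We then extend the result in two directions. On any building, a Hermitian kernel that is multiplicative along minimal galleries is positive if and only if it is positive on every spherical residue. Without self-adjointness, braided strict contractions define a completely bounded multiplier on every finitely generated Coxeter group, with a polynomial norm bound.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with length function $|\cdot|$, and let $H$ be a Hilbert space. A family $(T_s)_{s\in S}$ in $B(H)$ is *braided* if
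$$T_sT_tT_s\cdots=T_tT_sT_t\cdots\qquad(m_{st}\text{ factors on each side})$$
whenever the order $m_{st}$ of $st$ is finite. Then $T_w=T_{s_1}\cdots T_{s_k}$ does not depend on the reduced word $w=s_1\cdots s_k$. We put $T_e=1$.

### Previous results

Suppose the $T_s$ are self-adjoint contractions. Complete positivity of $w\mapsto T_w$ was known in the following cases.

* $W$ is finite or affine: Bożejko and Speicher [BS, Theorems 1.1 and 2.1, and Remark 2 at the end of §2].
* $W$ is a free product of copies of $\mathbb Z/2$: Bożejko [B1].
* $W$ is right-angled, or more generally a graph product of the preceding groups. This follows from Atkinson's theorem on graph products of completely positive maps [At].
* $W$ is arbitrary and the $T_s$ are scalars: Bożejko, Januszkiewicz and Spatzier [BJS] for $T_s=q$. See also [BS, §2, Remark 3].

The general case is posed as an open question in [BS, §2, Remark 3]. To my knowledge it has remained open, even for cocompact hyperbolic triangle groups.

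For symmetric groups, Bożejko [B2] gave a lower bound for $\sum_wT_w$, and Jørgensen, Proskurin and Samoĭlenko [JPS] computed its kernel. For complex scalars with $|z|<1$, Januszkiewicz [J] and Fendler [F] proved that $z^{|w|}$ is a coefficient of a uniformly bounded representation of any finitely generated Coxeter group. It is therefore a completely bounded multiplier.

### New results

We regard a building $\Delta$ of type $(W,S)$ as its set of chambers, with Weyl distance $\delta$ and gallery distance $d=|\delta|$. The basic example is $\Delta=W$ with $\delta(x,y)=x^{-1}y$.

For a kernel $K:\Delta\times\Delta\to B(H)$ and finitely supported $f,g:\Delta\to H$, write
$$(Kf)(x)=\sum_yK(x,y)f(y),\qquad [f,g]=\sum_x\langle (Kf)(x),g(x)\rangle .$$
We call $K$:

* *positive on* $Y\subseteq\Delta$ if $[f,f]\ge0$ for all $f$ supported in $Y$;
* *Hermitian* if $K(y,x)=K(x,y)^*$;
* *multiplicative* if $K(x,x)=1$ and $K(x,z)=K(x,y)K(y,z)$ whenever $d(x,z)=d(x,y)+d(y,z)$.

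Put $\nu(K)=\sup\{\|K(x,y)\|:d(x,y)=1\}$. We write $1_x\xi$ for the function with value $\xi$ at $x$ and $0$ elsewhere.

A braided family gives a multiplicative kernel $K(x,y)=T_{\delta(x,y)}$, which is Hermitian if the $T_s$ are self-adjoint. For $\Delta=W$, positivity of this kernel is exactly complete positivity of $w\mapsto T_w$. Our theorems apply to general multiplicative kernels, which need not be translation invariant.

**Theorem A.** *Let $(W,S)$ be any Coxeter system, and let $K$ be a Hermitian multiplicative kernel on $W$ with $\nu(K)\le1$.*

**(a)** *$K$ is positive. In particular, $w\mapsto T_w$ is completely positive for every braided family of self-adjoint contractions.*

**(b)** *Suppose $\|K(x,xs)\|\le q_s\le1$ for all $x$ and $s$, where $q_s=q_t$ whenever $s$ and $t$ are conjugate. Then*
$$[f,f]\ \ge\ \prod_{s\in S}(1-q_s)\ \sum_x\|f(x)\|^2 .$$

**(c)** *Let $C\subseteq W$ be finite and convex. The null space of the operator $K_C=(K(x,y))_{x,y\in C}$ on $\ell^2(C;H)$ is the closed span of the vectors*
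$$1_x\xi-1_{xs}K(xs,x)\xi,\qquad x,xs\in C,\quad s\in S,\quad \|K(xs,x)\xi\|=\|\xi\|.\tag{1}$$

Part (a) answers the question of Bożejko and Speicher. By Naimark's dilation theorem, it gives a unitary representation $\sigma$ of $W$ on a space containing $H$ with $T_w=P_H\sigma(w)|_H$ for all $w$.

The constant in (b) is attained for $W=(\mathbb Z/2)^n$ and $T_s=q_s$. For finite $W$, taking $f$ constant gives
$$\sum_{w\in W}T_w\ \ge\ \prod_{s\in S}(1-q_s).\tag{2}$$
In particular, the operators $P^{(n)}$ defining the deformed Fock space of [BS, §3] satisfy $P^{(n)}\ge(1-\|T\|)^{n-1}$. Part (c) extends the theorem of [JPS] to all Coxeter groups.

**Theorem B.** *A Hermitian multiplicative kernel on a building is positive if and only if it is positive on every spherical residue.*

There is no assumption on the type, thickness or local finiteness of the building. On thick buildings contractivity alone is not sufficient, as an exact example in §5 shows.

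The last theorem drops self-adjointness. Let $\lambda$ be the regular representation of $W$.

**Theorem C.** *Let $S$ be finite, and let $r$ be the largest size of a subset of $S$ that generates a finite group. There is a constant $c=c(W,S)$ with the following property. Every multiplicative kernel on $W$ with $\nu(K)\le q<1$ factors as $K(x,y)=\alpha(x)^*\beta(y)$, where $\alpha(x),\beta(y):H\to\ell^2(W;H)$ and*
$$\sup_x\|\alpha(x)\|\ \sup_y\|\beta(y)\|\le c\,(1-q)^{-r}.$$
*Consequently, for every braided family of contractions, self-adjoint or not, the following bounds hold on $C_r^*(W)$:*
$$\big\|\lambda(w)\mapsto z^{|w|}\lambda(w)\otimes T_w\big\|_{cb}\le c\,(1-|z|)^{-r}\qquad(|z|<1),$$
$$\big\|\lambda(w)\mapsto 1_{\{|w|=n\}}\lambda(w)\otimes T_w\big\|_{cb}\le 3c\,(n+1)^{r}.$$

For $T_s=1$, polynomial bounds of this kind follow from Mizuta's theorem on cube complexes [M], together with [NR].

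**Methods.** The proof of Theorem A runs the Euler–Solomon induction of [BS] on finite convex subsets of $W$. This avoids the sum $\sum_wT_w$, which may diverge. For scalar kernels, related matrices on convex sets of chambers occur in work on Varchenko determinants [AM, HKK]. The proof of (c) follows the outline of [JPS]. Theorems B and C order the chambers by distance from a point in Davis's CAT(0) realization, a familiar device in Morse theory on buildings.

## 2. Standard facts

See [AB] for the following.

**Gates.** For $J\subseteq S$ let $W_J=\langle J\rangle$. A *residue* of type $J$ is a set $\{y:\delta(x,y)\in W_J\}$. It is *spherical* if $W_J$ is finite. In $W$, the residues are the cosets $xW_J$. Residues are *convex*: they contain every minimal gallery between two of their chambers. For every residue $R$ and chamber $y$ there is a unique *gate* $\pi_Ry\in R$ such that
$$d(x,y)=d(x,\pi_Ry)+d(\pi_Ry,y)\qquad(x\in R).\tag{3}$$

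**Descents.** In $W$,
$$\pi_{xW_J}y=x\iff d(xs,y)>d(x,y)\ \text{ for all }s\in J.\tag{4}$$
We have $d(xs,y)<d(x,y)$ for all $s\in S$ if and only if $W$ is finite and $y=xw_0$, where $w_0$ is the longest element. In that case every element of $W$ lies on a minimal gallery from $x$ to $y$.

**Walls.** Each reflection of $W$ has a wall, which divides $W$ into two convex *half-spaces*. The only wall separating $x$ from $xs$ is that of $xsx^{-1}$. A minimal gallery from $x$ to $y$ crosses each wall separating $x$ from $y$ once, and crosses no other wall.

We need two consequences.

**(W1)** Every nonempty finite $F\subseteq W$ lies in a finite convex set. Indeed, take the intersection of all half-spaces containing $F$. An element of it is determined by its sides of the finitely many walls that separate two points of $F$.

**(W2)** If a wall *cuts* a residue $R$, meaning that it separates two chambers of $R$, then it does not separate any $y$ from $\pi_Ry$. Otherwise (3) would give a minimal gallery crossing it twice.

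Every finite set of chambers lies in a residue whose type $J$ is a finite set. So **we may assume throughout that $S$ is finite**.

## 3. Proof of Theorem A

Let $C\subseteq W$ be finite and convex. For $J\subseteq S$ define operators $K_J$, $D_J$ and $U$ on $\ell^2(C;H)$ by their entries:
$$K_J(x,y)=1_{\{y\in xW_J\}}K(x,y),\qquad D_J(x,y)=1_{\{\pi_{xW_J}y=x\}}K(x,y),$$
$$U(x,y)=1_{\{y=xw_0\}}K(x,y).$$
If $W$ is infinite, put $U=0$. Note that $D_S=1$.

The operator $K_J$ is block diagonal, with blocks indexed by the sets $C\cap xW_J$. After a translation, each block has the same form as $K_C$, for the system $(W_J,J)$.

The operator $U$ has at most one nonzero entry in each row and column. Hence $\|U\|\le\nu(K)$ if $S\ne\emptyset$.

**Lemma 1.** *We have $K_C=K_JD_J$ for every $J\subseteq S$, and*
$$\sum_{J\subseteq S}(-1)^{|J|}D_J=U .$$

*Proof.* Let $x,y\in C$ and $z=\pi_{xW_J}y$. By (3) and convexity, $z\in C$. Therefore
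$$(K_JD_J)(x,y)=K(x,z)K(z,y)=K(x,y).$$
Next put $A=\{s:d(xs,y)>d(x,y)\}$. By (4), the $(x,y)$ entry of the alternating sum is $K(x,y)\sum_{J\subseteq A}(-1)^{|J|}$. This is $K(x,y)$ if $A=\emptyset$ and $0$ otherwise, so it equals $U(x,y)$. ∎

### Proof of (a)

We first show, by induction on $|S|$, that $K_C$ is invertible when $\nu(K)<1$. This is trivial if $S=\emptyset$. Otherwise $K_J$ is invertible for every $J\ne S$ by induction, and Lemma 1 gives
$$\Big(\sum_{J\ne S}(-1)^{|J|}K_J^{-1}\Big)K_C=U-(-1)^{|S|}\,1 .$$
The right side is invertible because $\|U\|<1$. So $K_C$ is left invertible. Being self-adjoint, it is invertible.

Now let $\nu(K)\le1$, and put $K^{(t)}(x,y)=t^{d(x,y)}K(x,y)$. For $0\le t<1$ this kernel is Hermitian and multiplicative with $\nu(K^{(t)})<1$, so $K_C^{(t)}$ is invertible. The minimum of the spectrum of $K^{(t)}_C$ is continuous in $t\in[0,1]$. It equals $1$ at $t=0$ and does not vanish on $[0,1)$. Hence $K_C\ge0$. By (W1), $K$ is positive. ∎

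### Proof of (b)

By a limiting argument we may assume that all $q_s>0$. Give a wall $M$ the weight $q_M=q_s$ if its reflection is conjugate to $s$. Let $Q(x,y)$ be the product of the weights of the walls separating $x$ from $y$. The kernel $K'(x,y)=K(x,y)/Q(x,y)$ is Hermitian and multiplicative with $\nu(K')\le1$. By (a), it is positive.

Select each wall $M$ independently with probability $1-q_M$. Write $x\sim y$ if no selected wall separates $x$ from $y$. This is a random equivalence relation, and $\mathbb P(x\sim y)=Q(x,y)$. Thus
$$[f,f]=\mathbb E\sum_{\text{classes }Z}\ \sum_{x,y\in Z}\langle K'(x,y)f(y),f(x)\rangle .$$
Every class contributes a nonnegative amount. The singleton $\{x\}$ is a class whenever the $|S|$ distinct walls between $x$ and its neighbours are all selected. This has probability $\prod_s(1-q_s)$. Keeping only these classes proves (b). ∎

### Proof of (c)

A vector $f$ of the form (1) satisfies $[f,f]=\|\xi\|^2-\|K(xs,x)\xi\|^2=0$. Since $K_C\ge0$, it lies in $\ker K_C$.

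For the converse we use induction on $|S|$, the case $S=\emptyset$ being trivial. Suppose that $0\ne f\in\ker K_C$ is orthogonal to all vectors (1).

For $J\neq S$, induction gives $f\perp\ker K_J$. Lemma 1 gives $D_Jf\in\ker K_J$, so $\langle D_Jf,f\rangle=0$. The alternating sum in Lemma 1 now yields
$$\langle Uf,f\rangle=(-1)^{|S|}\|f\|^2 .$$
Thus $U\ne0$, so $W$ is finite and $C$ contains a pair $x,xw_0$. By convexity $C=W$. Since $\|U\|\le1$, we also have $\|Uf\|=\|f\|$.

For every $y$ and $s$, multiplicativity gives
$$\|K(yw_0,y)f(y)\|\le\|K(ys,y)f(y)\|\le\|f(y)\| .$$
The squares of the left sides sum over $y$ to $\|Uf\|^2=\|f\|^2$. So equality holds throughout.

Hence $1_yf(y)-1_{ys}K(ys,y)f(y)$ is a vector of the form (1), and it is orthogonal to $f$. The same holds with $y$ and $ys$ exchanged. These two relations say
$$\|f(y)\|^2=\langle K(ys,y)f(y),f(ys)\rangle=\|f(ys)\|^2 .$$
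It follows that $\|K(ys,y)f(y)-f(ys)\|^2=0$. Therefore $K(x,y)f(y)=f(x)$ for all $x,y$. This gives $K_Cf=|W|f\ne0$, a contradiction. ∎

## 4. Proof of Theorem B

### 4.1 Attaching one residue

Let $K$ be a multiplicative kernel and $R$ a residue. Define a linear map on finitely supported functions by
$$E_R(1_y\xi)=1_{\pi_Ry}\,K(\pi_Ry,y)\xi .$$
It is an idempotent onto the functions supported in $R$. By (3),
$$KE_Rf=Kf\quad\text{on }R,\tag{5}$$
$$(Ku)(x)=K(x,\pi_Rx)\,(Ku)(\pi_Rx)\quad\text{if $u$ is supported in $R$}.\tag{6}$$

**Lemma 2.** *Let $K$ be Hermitian and multiplicative, and suppose $\pi_R(Y)\subseteq Y$. If $K$ is positive on $Y$ and on $R$, then it is positive on $Y\cup R$.*

*Proof.* Let $f$ be supported in $Y$ and $g$ in $R$. Then $u=f-E_Rf$ is supported in $Y$, and $v=E_Rf+g$ is supported in $R$. By (5), $[u,v]=0$. So $[f+g,f+g]=[u,u]+[v,v]\ge0$. ∎

We show next that every building can be assembled from spherical residues in this way.

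### 4.2 The Davis realization

We use the following properties of the Davis realization $X$ of $\Delta$. See [D, Chapters 7, 12 and 18] or [AB, Chapter 12]. The CAT(0) property is due to Moussong and Davis.

* $X$ is a complete CAT(0) space, covered by compact *closed chambers* $\bar x$, $x\in\Delta$. For each $p\in X$, the set $R(p)=\{x:p\in\bar x\}$ is a spherical residue. We write $\bar Y=\bigcup_{y\in Y}\bar y$.
* Any two chambers $x,y$ lie in an apartment, which can be identified with $W$ so that $x$ corresponds to $e$. The realization of the apartment is convex in $X$, and is thereby identified isometrically with the realization $\Sigma$ of $W$.
* $W$ acts on $\Sigma$ by isometries, with $w\bar x=\overline{wx}$. A bounded subset of $\Sigma$ meets only finitely many closed chambers. The stabilizer of $p\in\Sigma$ is the stabilizer of $R(p)$.
* For each half-space $\Phi\subseteq W$, the set $\bar\Phi$ is closed and convex in $\Sigma$. Its intersection with the opposite closed half-space is the fixed set of the reflection.

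**Lemma 3.** *If $Y\subseteq W$ is a nonempty intersection of half-spaces $\Phi_i$, then $\bar Y$ is closed and convex. In particular, closed chambers are convex.*

*Proof.* It suffices to show that $\bigcap_i\bar\Phi_i\subseteq\bar Y$. Fix $z\in Y$, and let $a\in\bigcap_i\bar\Phi_i$. The residue $R(a)$ meets every $\Phi_i$. By (3) and convexity of $\Phi_i$, the gate $\pi_{R(a)}z$ lies in every $\Phi_i$, hence in $Y$. Its closed chamber contains $a$. ∎

Fix a chamber $x_0$ and a point $o\in\bar x_0$. When $\Delta=W$, take $x_0=e$. Put
$$\rho(p)=\operatorname{dist}(o,p),\qquad h(x)=\min_{p\in\bar x}\rho(p).$$
By Lemma 3, this minimum is attained at a unique point $p(x)$.

**Lemma 4.** *Let $p\in X$ and $y\in\Delta$. Suppose that $\bar y$ contains a point $a\ne p$ with $\rho(a)\le\rho(p)$. Then $h(\pi_{R(p)}y)<\rho(p)$.*

*Proof.* Put $R=R(p)$ and $z=\pi_Ry$. We claim that an initial segment of the geodesic $[p,a]$ lies in $\bar z$.

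To prove the claim, pass to an apartment containing $y$ and $z$. There $z$ is still the gate of $y$ in the residue of $p$. So we may assume $\Delta=W$. By (4), the set $Y=\{u:\pi_Ru=z\}$ is an intersection of half-spaces. It contains $y$ and $z$, so $[p,a]\subseteq\bar Y$ by Lemma 3. A small ball about $p$ meets only the closed chambers of $R$, and $Y\cap R=\{z\}$. This proves the claim.

By the CAT(0) inequality, $\rho<\rho(p)$ at every interior point of $[p,a]$. Hence $h(z)<\rho(p)$. ∎

**Lemma 5.** *There are a partition $(B_k)$ of $\Delta$, indexed by a well-ordered set, and spherical residues $R_k$, such that the sets $Y_k=\bigcup_{j<k}B_j$ satisfy*
$$B_k\subseteq R_k\subseteq Y_k\cup B_k,\qquad \pi_{R_k}(Y_k)\subseteq Y_k .\tag{7}$$
*If $\Delta=W$, the index set is $\{0,1,2,\dots\}$ or a finite initial segment of it.*

*Proof.* Computing in an apartment containing $x_0$ and $x$ shows that $h(x)$ depends only on $\delta(x_0,x)$. It also shows that only finitely many elements of $W$ give a value below any given bound. So the distinct points $p(x)$ can be well-ordered as $(p_k)$, with $\rho(p_k)$ nondecreasing. If $\Delta=W$, each index has finitely many predecessors. Put
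$$B_k=\{x:p(x)=p_k\},\qquad R_k=R(p_k).$$

Clearly $B_k\subseteq R_k$. If $x\in R_k\setminus B_k$, uniqueness of the nearest point gives $h(x)<\rho(p_k)$, so $x\in Y_k$.

If $y\in B_j$ with $j<k$, apply Lemma 4 with $p=p_k$ and $a=p_j$. It gives $h(\pi_{R_k}y)<\rho(p_k)$, so $\pi_{R_k}y\in Y_k$. ∎

### 4.3 Conclusion

Necessity in Theorem B is trivial. For sufficiency, note that $Y_{k+1}=Y_k\cup R_k$. By Lemma 2 and (7), positivity passes from $Y_k$ to $Y_{k+1}$. It also passes to increasing unions, because it is tested on finite sets. Transfinite induction gives positivity on $\Delta$. ∎

This argument does not use Theorem A. Combined with the finite case in [BS], it gives a second proof that $w\mapsto T_w$ is completely positive on every Coxeter group.

## 5. Consequences for thick buildings

**Corollary 6.** *Let $G$ be a group with a BN-pair $(\mathsf B,\mathsf N)$ of type $(W,S)$, and let $(T_s)$ be a self-adjoint braided family. Define $\varphi(g)=T_w$ for $g\in\mathsf Bw\mathsf B$. Then $\varphi$ is positive definite on $G$ if and only if it is positive definite on every subgroup $\mathsf BW_J\mathsf B$ with $W_J$ finite.*

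*Proof.* On the building $G/\mathsf B$ we have $\varphi(g^{-1}g')=T_{\delta(g\mathsf B,g'\mathsf B)}$. The spherical residues are the translates of the sets $\mathsf BW_J\mathsf B/\mathsf B$ with $W_J$ finite. Apply Theorem B. ∎

**Corollary 7.** *Let $\Delta$ be a building of type $\tilde A_2$ whose panels have $n+1\ge3$ chambers. For real $t$, the kernel $t^{d(x,y)}$ is positive if and only if*
$$t\in[-1/n,\ 1/\sqrt n\,]\cup\{1\}.$$

*Proof.* The maximal spherical residues are flag sets of projective planes of order $n$. On such a residue let $a,b$ be the two adjacency operators, and let $\mathbb J$ be the all-ones matrix. The kernel is
$$1+t(a+b)+t^2(ab+ba)+t^3aba .$$
Since $a^2=(n-1)a+n$, and likewise for $b$, we have
$$ab+ba=(a+b)^2-(n-1)(a+b)-2n .$$
Also $aba=\mathbb J-1-(a+b)-(ab+ba)$.

The incidence graph of the plane has eigenvalues $\pm(n+1)$ and $\pm\sqrt n$. The operator $a+b$ is the adjacency operator of its line graph. So its eigenvalues are $2n$ (on the constants), $n-1\pm\sqrt n$, and $-2$. The corresponding eigenvalues of the kernel are
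$$(1+nt)(1+nt+n^2t^2),\qquad(1+nt)(1-t)(1\pm\sqrt n\,t),\qquad(1-t)(1-t+t^2).$$
These are all nonnegative exactly on the stated set. Apply Theorem B. ∎

## 6. Proof of Theorem C

Let $\Delta=W$. Fix $p_k,B_k,R_k,Y_k$ as in the proof of Lemma 5. They do not depend on the kernel. Write $\pi_k=\pi_{R_k}$ and $E_k=E_{R_k}$.

### 6.1 Block elimination

**Lemma 8.** *There is a constant $c_1=c_1(W,S)$ with the following property. For every multiplicative kernel with $\nu(K)\le1$ there are operators $M_k$ on $\ell^2(B_k;H)$, with $\|M_k\|\le c_1$, such that*
$$K(x,y)=\sum_{k:\ \pi_kx,\,\pi_ky\in B_k}K(x,\pi_kx)\,M_k(\pi_kx,\pi_ky)\,K(\pi_ky,y).\tag{8}$$
*For each $x,y$, only finitely many terms are nonzero.*

*Proof.* **Step 1: elimination.** Put $V_0=1$ and $V_{k+1}=(1-E_k)V_k$. We claim that, for all finitely supported $f$,
$$f-V_kf\ \text{ is supported in }Y_k,\qquad KV_kf=0\ \text{ on }Y_k.\tag{9}$$
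The first assertion is clear. Assume the second for $k$, and put $u=V_kf$. By (5), $K(1-E_k)u=0$ on $R_k$. For $x\in Y_k$ we have $(Ku)(x)=0$, and (5), (6) and (7) give
$$(KE_ku)(x)=K(x,\pi_kx)(Ku)(\pi_kx)=0 .$$
This proves (9) for $k+1$.

**Step 2: the expansion.** The kernel $K^\dagger(x,y)=K(y,x)^*$ is also multiplicative. Let $E_k^\dagger$ and $V_k^\dagger$ be its associated maps. Applying (9) to both kernels gives
$$\ell_k(f,g):=[V_kf,g]=[V_kf,V_k^\dagger g]=[f,V_k^\dagger g].$$
The form $\ell_k$ vanishes if either argument is supported in $Y_k$.

Put $m_k=\ell_k-\ell_{k+1}$. By (5), first for $K^\dagger$ and then for $K$,
$$m_k(f,g)=[E_kV_kf,g]=[E_kV_kf,E_k^\dagger g]=[V_kf,E_k^\dagger g]=\ell_k(f,E_k^\dagger g).$$
Symmetrically, $m_k(f,g)=\ell_k(E_kf,g)$. Since $E_k^\dagger$ is idempotent, we get
$$m_k(f,g)=m_k(f,E_k^\dagger g)=\ell_k(E_kf,E_k^\dagger g).$$
Now $\ell_0(f,g)=[f,g]$, and $\ell_k(f,g)=0$ once $Y_k$ contains the support of $g$. Telescoping gives the finite sum
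$$[f,g]=\sum_k\ell_k(E_kf,E_k^\dagger g).$$
Let $M_k$ be the matrix of $\ell_k$ on functions supported in $B_k$. Take $f=1_y\xi$ and $g=1_x\eta$, and recall that $R_k\setminus B_k\subseteq Y_k$. This gives (8).

**Step 3: a bound independent of $k$.** Write $\|f\|_1=\sum_x\|f(x)\|$. Consider pairs $(R,A)$, where $R$ is a spherical residue and $A\subseteq R$. Call such a pair *$\kappa$-good* if, for every multiplicative kernel with $\nu(K)\le1$ and every $f$ supported in $R$, there is a function $u$ such that
$$f-u\text{ is supported in }A,\qquad Ku=0\text{ on }A,\qquad\|u\|_1\le\kappa\|f\|_1 .$$

The pair $(R_k,R_k\cap Y_k)$ is $2^k$-good. To see this, take $u=E_kV_kf$. Then $f-u=E_k(f-V_kf)$, so the first two conditions follow from (5), (7) and (9). The third holds because each $E_j$ is a contraction for $\|\cdot\|_1$.

Being $\kappa$-good is invariant under left translation, because the definition quantifies over all kernels. Up to translation there are only finitely many pairs $(R,A)$. So there is a single $\kappa=\kappa(W,S)$ for which all the pairs $(R_k,R_k\cap Y_k)$ are $\kappa$-good.

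Let $f,g$ be supported in $R_k$, and choose $u$ for $f$ with this $\kappa$. By (6) and (7), $Ku=0$ on all of $Y_k$. Therefore
$$\ell_k(f,g)=\ell_k(u,g)=[u,V_k^\dagger g]=[u,g].$$
It follows that
$$|\ell_k(f,g)|\le\kappa\|f\|_1\|g\|_1\le\kappa\,|R_k|\,\|f\|_2\|g\|_2 .$$
The sizes $|R_k|$ are bounded, so the lemma follows. ∎

### 6.2 Counting the terms

**Lemma 9.** *There is a constant $c_2=c_2(W,S)$ such that, for all $y\in W$ and $m\ge0$,*
$$n_y(m):=\#\{k:\ \pi_ky\in B_k,\ d(y,\pi_ky)\le m\}\ \le\ c_2\binom{m+r}{r}.$$

*Proof.* Take an index $k$ counted by $n_y(m)$. Put $R=R_k$, $z=\pi_Ry$ and $b=\pi_Re$. Let $I$ be the set of letters in a reduced word $s_1\cdots s_l$ for $b^{-1}z$. Then $R'=bW_I\subseteq R$ and $|I|\le r$. Put $G=bW_Ib^{-1}$.

**Step 1: $p_k$ is the point of the fixed set $\Sigma^G$ nearest to $o$.**

The set $\Sigma^G$ is closed and convex, and it contains $p_k$. Let $a$ be its point nearest to $o$.

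Consider $Y=\{u:\pi_Ru\in R'\}$. It is $G$-invariant and contains $e$. We claim that it is the intersection of those half-spaces that contain $R'$ and whose walls cut $R$. By (W2), $Y$ lies in each of them. Conversely, suppose $v=\pi_Ru\notin R'$. A wall separating $v$ from $\pi_{R'}v$ cuts $R$. By (W2), it does not cut $R'$ and does not separate $u$ from $v$. So it separates $u$ from $R'$. This proves the claim.

By Lemma 3, $\bar Y$ is closed and convex. The nearest-point projection onto $\bar Y$ is $G$-equivariant and $1$-Lipschitz, and it fixes $o$. It therefore sends $a$ to a point of $\Sigma^G$ that is at least as near to $o$ as $a$ is. By uniqueness, $a\in\bar Y$.

The group $G$ fixes $a$ and is transitive on $R'$. Hence $a\in\bar u$ for some $u$ with $\pi_Ru=z$. If $a\ne p_k$, Lemma 4 gives $h(z)<\rho(p_k)$, which contradicts $z\in B_k$. So $a=p_k$. In particular, $G$ determines $k$.

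**Step 2: $G$ is determined by at most $r$ walls near $y$.**

Consider the reflections
$$b\,s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1\,b^{-1},$$
where $j$ runs over the positions at which a letter occurs for the first time. There are $|I|\le r$ of them, and induction on $j$ shows that they generate $G$. Their walls separate $b$ from $z$. By (W2), these walls also separate $y$ from both $e$ and $b$.

Let $L$ be the largest diameter of a spherical residue, so that $d(y,b)\le m+L$. Let $\mathcal M$ be the set of walls that separate $y$ from $e$ and also from some chamber within distance $m+L$ of $y$. We have shown that $k$ is determined by a subset of $\mathcal M$ of size at most $r$. Thus
$$n_y(m)\le(1+|\mathcal M|)^r .$$

**Step 3: $|\mathcal M|$ grows at most linearly in $m$.**

Two walls *cross* if all four intersections of their half-spaces are nonempty. Niblo and Reeves [NR] proved that there is a bound $N=N(W,S)$ on the size of a family of pairwise crossing walls. This is the finite-dimensionality of their cube complex.

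Order $\mathcal M$ by inclusion of the half-spaces containing $y$. Two incomparable walls cross, since both separate $y$ from $e$. So antichains have at most $N$ elements.

Given a chain, some chamber within distance $m+L$ of $y$ lies outside its largest half-space. That chamber is separated from $y$ by every wall of the chain. So chains have at most $m+L$ elements.

Removing the minimal elements repeatedly partitions $\mathcal M$ into at most $m+L$ antichains. Hence $|\mathcal M|\le N(m+L)$, and the lemma follows. ∎

### 6.3 Conclusion

Let $\nu(K)\le q<1$. Since $\ell^2(W;H)=\bigoplus_k\ell^2(B_k;H)$, the operator $M=\bigoplus_kM_k$ has norm at most $c_1$. Define
$$\alpha(x)\xi=\sum_{k:\,\pi_kx\in B_k}1_{\pi_kx}K(x,\pi_kx)^*\xi,\qquad \gamma(y)\xi=\sum_{k:\,\pi_ky\in B_k}1_{\pi_ky}K(\pi_ky,y)\xi .$$
The terms in each sum are orthogonal. By Lemma 9,
$$\|\gamma(y)\|^2\le\sum_{k:\,\pi_ky\in B_k}q^{2d(y,\pi_ky)}=(1-q^2)\sum_{m\ge0}n_y(m)q^{2m}\le c_2(1-q^2)^{-r}.$$
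The same bound holds for $\|\alpha(x)\|^2$. Formula (8) says that $K(x,y)=\alpha(x)^*M\gamma(y)$. This is the required factorization, with $\beta(y)=M\gamma(y)$ and $c=c_1c_2$.

For the multiplier bounds, put $\hat\alpha=\bigoplus_x\alpha(x)$ and $\hat\beta=\bigoplus_y\beta(y)$. The map $(a_{xy})\mapsto(a_{xy}K(x,y))$ on $B(\ell^2W)$ equals $a\mapsto\hat\alpha^*(a\otimes1)\hat\beta$. So its cb norm is at most $c(1-q)^{-r}$.

Take $K(x,y)=z^{d(x,y)}T_{x^{-1}y}$, and restrict this map to the right regular representation, which is unitarily equivalent to $\lambda$. This gives the first bound. For $n\ge1$, the second follows from Cauchy's formula on the circle $|z|=n/(n+1)$, because $(1+1/n)^n<3$. For $n=0$, take $z=0$. ∎

**Remark.** Without self-adjointness, $w\mapsto T_w$ need not be bounded on the full algebra $C^*(W)$, even for scalars. Let $W$ be the free product of $n\ge3$ copies of $\mathbb Z/2$. Let $\varphi(w)=z^{|w|}$, where $z=iq$ and $(n-1)^{-1/2}<q<1$. The element
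$$Q=1+(n-1)z^2-z\sum_{s}s$$
is a nonzero real scalar plus a skew-adjoint element, so it is invertible in $C^*(W)$. A direct computation gives $\varphi(Qa)=(1-z^2)\tau(a)$ on $\mathbb CW$, where $\tau$ is the canonical trace. If $\varphi$ were bounded on $C^*(W)$, then $\varphi(w)=(1-z^2)\tau(Q^{-1}w)$ would be square summable. It is not, since $(n-1)q^2>1$. This is why Theorem C is stated for multipliers.

## References

[AB] P. Abramenko, K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[AM] M. Aguiar, S. Mahajan, *Topics in Hyperplane Arrangements*, American Mathematical Society, 2017.

[At] S. Atkinson, Graph products of completely positive maps, arXiv:1706.07389.

[B1] M. Bożejko, Positive definite kernels, length functions on groups and a noncommutative von Neumann inequality, *Studia Math.* 95 (1989), 107–118.

[B2] M. Bożejko, Completely positive maps on Coxeter groups and the ultracontractivity of the $q$-Ornstein–Uhlenbeck semigroup, *Banach Center Publ.* 43 (1998), 87–93.

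[BJS] M. Bożejko, T. Januszkiewicz, R. J. Spatzier, Infinite Coxeter groups do not have Kazhdan's property, *J. Operator Theory* 19 (1988), 63–68.

[BS] M. Bożejko, R. Speicher, Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces, *Math. Ann.* 300 (1994), 97–120.

[D] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[F] G. Fendler, Weak amenability of Coxeter groups, arXiv:math/0203052.

[HKK] W. Hochstättler, S. Keip, K. Knauer, The signed Varchenko determinant for complexes of oriented matroids, arXiv:2211.13986.

[J] T. Januszkiewicz, For Coxeter groups $z^{|g|}$ is a coefficient of a uniformly bounded representation, *Fund. Math.* 174 (2002), 79–86.

[JPS] P. E. T. Jørgensen, D. P. Proskurin, Yu. S. Samoĭlenko, The kernel of Fock representations of Wick algebras with braided operator of coefficients, *Pacific J. Math.* 198 (2001), 109–122.

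[M] N. Mizuta, A Bożejko–Picardello type inequality for finite-dimensional CAT(0) cube complexes, *J. Funct. Anal.* 254 (2008), 760–772.

[NR] G. A. Niblo, L. D. Reeves, Coxeter groups act on CAT(0) cube complexes, *J. Group Theory* 6 (2003), 399–413.
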